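\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Pv}{P_{\mathbb{V}^{\perp}_{\theta}}}
\newcommand{\Pvs}{P_{\mathbb{V}^{\perp}_{\theta}\#}}
\newcommand{\dH}{d_{\mathbb{H}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[A short proof for vertical projections]{A short proof of an a.e.~dimension bound for vertical projections in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} Harris's a.e.~lower bound for the Hausdorff dimension of vertical projections in the first Heisenberg group is derived from the energy method and a single first derivative estimate.
\end{abstract}
\maketitle

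\section{Introduction}
The purpose of this note is to give a short and elementary proof of the main theorem of \cite{harris}. That theorem is a partial analogue, in the Heisenberg group, of Marstrand's projection theorem \cite{marstrand}, and belongs to a line of work started in \cite{balogh,balogh2}. The proof below follows Kaufman's proof \cite{kaufman} of Marstrand's theorem, and is not much longer.

The conventions are those of \cite{harris}. The first Heisenberg group $\mathbb{H}$ is $\mathbb{C} \times \mathbb{R} = \mathbb{R}^3$ with the product
\[ (z,t) \ast (\zeta,\tau) = (z+\zeta, t+\tau - 2 z \wedge \zeta), \qquad z \wedge \zeta = \im(\overline{z} \zeta), \]
and the Kor\'anyi metric
\[ \dH((z,t),(\zeta,\tau)) = \left( |z-\zeta|^4 + |t-\tau-2z \wedge \zeta|^2 \right)^{1/4}. \]
Hausdorff dimension is written $\dim$ for this metric and $\dim_E$ for the Euclidean metric; in particular $\dim \mathbb{H} = 4$. For $\theta \in \mathbb{R}$ and $v = (z,t)$, define real coordinates $x_{\theta}(v)$, $y_{\theta}(v)$ by
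\[ x_{\theta}(v) + i y_{\theta}(v) = e^{-i\theta} z. \]
The vertical subgroup $\mathbb{V}_{\theta}^{\perp}$ is the plane $\{x_{\theta} = 0\}$, and the vertical projection onto it is
\begin{equation} \label{projection} \Pv(v) = \left( y_{\theta}(v) i e^{i\theta},\; t - 2x_{\theta}(v) y_{\theta}(v) \right). \end{equation}
This map fixes each point of $\mathbb{V}_{\theta}^{\perp}$. Replacing $\theta$ by $\theta+\pi$ reverses the signs of $x_{\theta}$ and $y_{\theta}$, and leaves $\Pv$ unchanged.

Balogh, Durand-Cartagena, F\"assler, Mattila and Tyson \cite{balogh} conjectured that $\dim \Pv A \geq \min\{\dim A, 3\}$ for a.e.~$\theta$ whenever $A$ is Borel, and proved this for $\dim A \leq 1$. For $1 \leq \dim A \leq 3$ their lower bound was $1$, which F\"assler and Hovila \cite{fassler} improved when $\dim A > 2$. Harris \cite[Theorem~1.1]{harris} then showed that if $A$ is analytic and $s = \dim A$, then for a.e.~$\theta \in [0,\pi)$,
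\begin{equation} \label{harrisb} \dim \Pv A \geq \begin{cases} \frac{s}{2} &\text{ if } s \in \left(2, \frac{5}{2} \right] \\
\frac{s(s+2)}{4s-1} &\text{ if } s \in \left( \frac{5}{2}, 4 \right]. \end{cases} \end{equation}
His argument counts quadruples of points, adapting a method of Orponen and Venieri \cite{venieri}. Stronger bounds have since been found by other means. In \cite{harris2} the bound $\min\{(1+s)/2,2\}$ was obtained for $s>1$, using Bessel functions and oscillatory integrals. F\"assler and Orponen \cite{fasslerorponen} proved the conjecture for $s \in [0,2] \cup \{3\}$, using Kakeya-type inequalities of Pramanik--Yang--Zahl and Guth--Wang--Zhang. See \cite{harris3} for $s>3$, and \cite{harris4} for progress on $2<s<3$ through local smoothing. The statement to be proved here is the following.

\begin{theorem} \label{maintheorem} Let $A \subseteq \mathbb{H}$ be analytic. Then for a.e.~$\theta \in [0,\pi)$,
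\begin{equation} \label{mainbound} \dim \Pv A \geq \min\{ \dim_E A, 2\} \geq \frac{\dim A}{2}. \end{equation}
In particular, \eqref{harrisb} holds.
\end{theorem}

The inequality \eqref{mainbound} also follows from \cite{fasslerorponen}, so the contribution of this note is the proof. The obstacle to Kaufman's method is that the set of angles at which two fixed points have $\delta$-close projections can have length comparable to $\delta$, which limits the method to energies of exponent less than $1$. For example, the projections of $(1,0)$ and $(-1,0)$ are at distance $2\lvert\sin \theta\rvert$. The key point is that this length drops to $O(\delta^2)$ if only those angles are counted for which both points lie in the half-space $\{x_{\theta} \geq \epsilon\}$. At such an angle, $\delta$-close projections have heights which differ by at most $\delta^2$, and which pass each other at a speed bounded below. It is therefore enough to restrict the measure to a half-space before projecting it.

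Several ingredients have appeared before. The closest earlier argument is the one in \cite{harris2}, where the angles with $x_{\theta}$ small are discarded before an energy is estimated by Fourier analysis. The use of Euclidean dimension in the domain, and the formula for the $\theta$-derivative of the height, occur in \cite[Section~3]{fasslerorponen}. Harris and Mattila \cite[Section~5]{harrismattila} use an estimate similar to \eqref{transversal} below for orthogonal projections onto generic planes in parabolic space. No result from these papers is assumed.

\subsection{Notation and preliminaries}
The Euclidean norm is written $|\cdot|$, Lebesgue measure on $\mathbb{R}$ is written $\mathcal{H}^1$, and $f_{\#}\nu$ is the pushforward of $\nu$ under $f$. Constants implicit in $\lesssim$ depend only on the parameters $R$, $\epsilon$ and $\sigma$.

If $v = (z,t)$ and $w=(\zeta,\tau)$ satisfy $|v|,|w| \leq R$, then $|z \wedge \zeta| = |(z-\zeta) \wedge \zeta| \leq R|z-\zeta|$, and therefore $|v-w| \lesssim \dH(v,w) \lesssim |v-w|^{1/2}$. Hence the two metrics have the same analytic sets, and every $A \subseteq \mathbb{H}$ satisfies the well known comparison (see \cite{balogh3})
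\begin{equation} \label{comparison} \dim_E A \leq \dim A \leq 2\dim_E A. \end{equation}

For $\sigma>0$, the Euclidean and Kor\'anyi energies of a finite Borel measure $\nu$ are
\[ I^E_{\sigma}(\nu) = \iint \frac{d\nu(v) \, d\nu(w)}{|v-w|^{\sigma}}, \qquad I_{\sigma}(\nu) = \iint \frac{d\nu(v) \, d\nu(w)}{\dH(v,w)^{\sigma}}. \]
Only the two standard facts about energies are needed.

\begin{lemma} \label{frostman} Let $\sigma>0$.
\begin{enumerate}
\item[(i)] If $A \subseteq \mathbb{R}^3$ is analytic and $\dim_E A > \sigma$, then some Borel probability measure $\nu$, with compact support contained in $A$, has $I^E_{\sigma}(\nu) < \infty$.
\item[(ii)] Let $\nu$ be a nonzero finite Borel measure on $\mathbb{H}$. If $I_{\sigma}(\nu)<\infty$ then $\dim \supp \nu \geq \sigma$.
\end{enumerate}
\end{lemma}
Part (i) is the Euclidean Frostman lemma; see \cite[Chapter~8]{mattila}, and \cite[Appendix~B]{bishop} for analytic sets. For (ii), choose $M$ so that the set $G$ of points $v$ with $\int \dH(v,w)^{-\sigma} \, d\nu(w) \leq M$ has positive measure. A closed set $U$ meeting $G$ has $\nu(U) \leq M (\diam U)^{\sigma}$, so the $\sigma$-dimensional Hausdorff measure of $\supp \nu$ is at least $\nu(G)/M$.

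\section{Proof of a lemma and the main theorem}
The following lemma contains all of the geometry in the argument.

\begin{lemma} \label{sublevel} Let $R,\epsilon>0$, let $v,w \in \mathbb{H}$ be distinct points with $|v|,|w| \leq R$, and put
\[ \Theta_{\epsilon}(v,w) = \left\{ \theta \in [0,2\pi) : x_{\theta}(v) \geq \epsilon \text{ and } x_{\theta}(w) \geq \epsilon \right\}. \]
Then for every $\delta>0$, the set
\[ S_{\delta} = \left\{ \theta \in \Theta_{\epsilon}(v,w) : \dH\left( \Pv(v), \Pv(w) \right) \leq \delta \right\} \]
satisfies $\mathcal{H}^1(S_{\delta}) \lesssim \delta^2/|v-w|^2$.
\end{lemma}
\begin{proof} Let $r = |v-w| \leq 2R$. The claim is trivial for $\delta > r$, so assume that $\delta \leq r$. Write $v=(z,t)$, $w = (\zeta,\tau)$, and regard
\[ x+iy = e^{-i\theta}z, \qquad \xi + i\eta = e^{-i\theta}\zeta \]
as functions of $\theta$. By \eqref{projection}, the heights of the two projections differ by
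\begin{equation} \label{Fdefn} F(\theta) = t-\tau - 2(xy - \xi\eta) = t-\tau - \im\left( e^{-2i\theta}\left(z^2-\zeta^2\right) \right), \end{equation}
and the Kor\'anyi distance between the projections is $\left( |y-\eta|^4 + F^2 \right)^{1/4}$. Thus
\[ |y-\eta| \leq \delta \quad \text{and} \quad |F| \leq \delta^2 \leq 2R\delta \qquad \text{on } S_{\delta}. \]
Since $x'=y$ and $y'=-x$, and likewise for $\xi$ and $\eta$,
\begin{equation} \label{derivative} F' = 2(x+\xi)(x-\xi) - 2(y+\eta)(y-\eta). \end{equation}
On $S_{\delta}$ the factor $x+\xi$ is at least $2\epsilon$, so \eqref{derivative} and \eqref{Fdefn} give, respectively,
\[ |x-\xi| \lesssim |F'| + \delta, \qquad |t-\tau| \leq |F| + 2R|x-\xi| + 2R|y-\eta| \lesssim |F'| + \delta. \]
Hence there is a constant $C = C(R,\epsilon) \geq 1$ such that
\[ r \leq |x-\xi| + |y-\eta| + |t-\tau| \leq C\left(|F'| + \delta\right) \qquad \text{on } S_{\delta}. \]

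If $\delta \geq r/(2C)$ the claim is again trivial. Otherwise $|F'| \geq r/(2C)$ on $S_{\delta}$. By \eqref{Fdefn}, $F$ is a constant plus a sinusoid of period $\pi$, so $[0,2\pi)$ splits into at most five intervals on which $F$ is monotone. On each of them, the integral of $|F'|$ over $\{|F| \leq \delta^2\}$ is at most $2\delta^2$. Therefore
\begin{equation} \label{transversal} \mathcal{H}^1(S_{\delta}) \leq \frac{2C}{r} \int_{S_{\delta}} |F'| \, d\theta \leq \frac{20C\delta^2}{r} \qquad \text{for } \delta < \frac{r}{2C}. \end{equation}
The lemma follows since $r \leq 2R$. \end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}] The second inequality in \eqref{mainbound} follows from \eqref{comparison} and $\dim A \leq 4$. Moreover, \eqref{mainbound} implies \eqref{harrisb} because
\[ \frac{s}{2} - \frac{s(s+2)}{4s-1} = \frac{s(2s-5)}{2(4s-1)} \geq 0 \qquad \text{for } s \geq \frac{5}{2}. \]

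For the first inequality it may be assumed that $\dim_E A>0$. Let $0 < \sigma < \min\{\dim_E A, 2\}$, take $\nu$ from Lemma~\ref{frostman}(i), and choose $R$ so that $|v| \leq R$ on $\supp \nu$. For $\epsilon>0$ and distinct $v,w \in \supp \nu$, Lemma~\ref{sublevel} and the condition $0<\sigma<2$ give
\begin{equation} \label{kernel} \begin{aligned} \int_{\Theta_{\epsilon}(v,w)} \frac{d\theta}{\dH\big( \Pv(v), \Pv(w) \big)^{\sigma}} &= \sigma \int_0^{\infty} \mathcal{H}^1(S_{\delta}) \, \frac{d\delta}{\delta^{1+\sigma}} \\
&\lesssim \int_0^{\infty} \min\left\{ 1, \frac{\delta^2}{|v-w|^2} \right\} \frac{d\delta}{\delta^{1+\sigma}} \lesssim \frac{1}{|v-w|^{\sigma}}. \end{aligned} \end{equation}
Let $\nu_{\theta,\epsilon}$ be the restriction of $\nu$ to the half-space $\{x_{\theta} \geq \epsilon\}$. The diagonal is $(\nu \times \nu)$-null since $I^E_{\sigma}(\nu)<\infty$, so integrating \eqref{kernel} in $v$ and $w$ and applying Tonelli's theorem yields
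\[ \int_0^{2\pi} I_{\sigma}\left( \Pvs \nu_{\theta,\epsilon} \right) d\theta \lesssim I^E_{\sigma}(\nu) < \infty. \]
Hence, for a.e.~$\theta \in [0,\pi)$, all of the measures
\[ \Pvs \nu_{\theta,1/n}, \quad \Pvs \nu_{\theta+\pi,1/n}, \qquad n = 1,2,\dotsc, \]
have finite Kor\'anyi $\sigma$-energy. Their supports lie in the compact set $\Pv(\supp \nu) \subseteq \Pv A$. If one of them is nonzero, then $\dim \Pv A \geq \sigma$ by Lemma~\ref{frostman}(ii).

If all of them vanish, then $\supp \nu$ lies in the plane $\{x_{\theta} = 0\}$, which $\Pv$ fixes pointwise. Thus $\supp \nu \subseteq \Pv A$, and since $I_{\sigma}(\nu) \lesssim I^E_{\sigma}(\nu) < \infty$, again $\dim \Pv A \geq \sigma$. Letting $\sigma$ increase to $\min\{\dim_E A,2\}$ along a sequence completes the proof. \end{proof}

\begin{remark} Although this is not needed for \eqref{harrisb}, a few more lines show that if $\dim_E A > 1/2$, then
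\[ \dim \Pv A \geq \min\left\{ \dim_E A + \tfrac{1}{2}, 2 \right\} \quad \text{for a.e.~$\theta \in [0,\pi)$.} \]
By \eqref{comparison}, this contains the main theorem of \cite{harris2} as well.

In the notation of Lemma~\ref{sublevel}, write $F(\theta) = T - M\sin(\phi-2\theta)$, where $T = t-\tau$ and $M = |z+\zeta||z-\zeta|$. If $\Theta_{\epsilon}(v,w)$ is nonempty then $|z+\zeta| \geq 2\epsilon$, so $|T|+M \gtrsim r$. If $|T| \geq 2M$ then $|F| \gtrsim r$, and $S_{\delta}$ is empty unless $\delta^2 \gtrsim r$. If $|T|<2M$ then $M \gtrsim r$, and on $S_{\delta}$ the sine is confined to an interval of length $\lesssim \delta^2/r$. Since $\arcsin$ is H\"older continuous of exponent $1/2$, in both cases $\mathcal{H}^1(S_{\delta}) \lesssim \delta r^{-1/2}$. Using this for $\delta \geq r/(2C)$, and \eqref{transversal} for smaller $\delta$, improves the right hand side of \eqref{kernel} to $|v-w|^{-(\sigma - 1/2)}$ when $1<\sigma<2$.

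The proof can then be repeated with a measure satisfying $I^E_{\sigma-1/2}(\nu)<\infty$, and only the last case changes. The inclusion $\supp \nu \subseteq \mathbb{V}_{\theta}^{\perp}$ holds for at most one $\theta \in [0,\pi)$, unless $\supp \nu$ lies on the vertical axis. On that axis $\dH(v,w) = |v-w|^{1/2}$, so that $I_{2\sigma-1}(\nu)<\infty$ and $\dim \supp \nu \geq 2\sigma-1 > \sigma$.
\end{remark}

\end{document}
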